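\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\opt}{\mathsf{OPT}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\red}{red}

\title{A Euclidean Quadtree Suffices for Hyperbolic TSP and Steiner Tree}
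\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kisfaludi-Bak, Odak, Singh and Van Wordragen recently showed that TSP and Steiner tree in $d$-dimensional hyperbolic space have randomized $(1+\eps)$-approximations with running time $2^{O(1/\eps^{d-1})}n(\log n)^{2d(d-1)}$. We give a short proof of their theorem, and improve the running time to $2^{O(1/\eps^{d-1})}n+O(n\log n)$.

The algorithm runs on an ordinary randomly shifted Euclidean quadtree in the half-space model. The geometric idea is to patch upwards: a crossing is only ever moved to a point that is at least as high. One charging argument then covers all scales and all facets. The proof is self-contained, and in particular it does not invoke a Euclidean structure theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given $n$ points in a metric space, the traveling salesman problem (TSP) asks for a shortest closed tour through them, and the Steiner tree problem asks for a shortest network connecting them. In Euclidean space $\IR^d$, approximation schemes go back to Arora~\cite{Arora98} and Mitchell~\cite{Mitchell99}. Following work of Rao and Smith~\cite{RaoS98} and of Bartal and Gottlieb~\cite{BartalG13}, Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW} obtained the running time $2^{O(1/\eps^{d-1})}n+\poly(1/\eps)\,n\log n$ for both problems. They also showed that for TSP the dependence on $\eps$ is optimal under Gap-ETH. M\"omke and Zhou~\cite{MZ} later removed the second term for TSP.

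These schemes cut space along a randomly shifted quadtree. A \emph{structure theorem} says that an optimal solution can be \emph{patched}, at little cost, so that it enters each cell only through a few \emph{portals}. A dynamic program then finds the best solution of this kind.

In hyperbolic space $\IH^d$ the volume of a ball grows exponentially with its radius, which seems to call for a different decomposition. Krauthgamer and Lee~\cite{KL06} gave the first approximation scheme for TSP in this setting by exploiting the tree-like large-scale geometry. Kisfaludi-Bak, Odak, Singh and Van Wordragen~\cite{KOSW} reached the Gap-ETH-tight dependence on $\eps$ by modifying the hyperbolic quadtree of~\cite{KW25}. (On hyperbolic surfaces, an approximation scheme with a weaker dependence on $\eps$ follows from the spanners of~\cite{KW26}.) The proof in~\cite{KOSW} places a layer of hyperbolic machinery on top of the whole Euclidean argument of~\cite{KNW}, which raises the following question.

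\begin{problem}
Does a Gap-ETH-tight approximation scheme in $\IH^d$ need a decomposition, or a patching analysis, that is tailored to hyperbolic space?
\end{problem}

\subsection{Our results}

We show that the Euclidean quadtree is enough, and that the analysis needs only one small change.

\begin{theorem}\label{thm:main}
Fix $d\ge2$. There is a randomized algorithm that, given $n$ points in $\IH^d$ and $\eps>0$, runs in time $2^{O(1/\eps^{d-1})}n+O(n\log n)$ and returns a tour of the points with expected length at most $1+\eps$ times the optimum. The same holds for Steiner tree.
\end{theorem}

By Markov's inequality, running the algorithm with $\eps/2$ gives a $(1+\eps)$-approximation with probability at least $1/2$. Theorem~\ref{thm:main} implies the main theorem of~\cite{KOSW}, whose running time is $2^{O(1/\eps^{d-1})}n(\log n)^{2d(d-1)}$. It also matches the Euclidean running time of~\cite{KNW}, which was left open in~\cite{KOSW}. The term $O(n\log n)$ is spent only on building the quadtree.

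Apart from textbook hyperbolic geometry, the proof cites two results: the construction of compressed quadtrees and the Dreyfus--Wagner algorithm.

\subsection{Overview of our techniques, comparison with earlier work}

\subparagraph{The proof of~\cite{KOSW}.}
That proof builds a hybrid tree from the binary tiling of $\IH^d$, rounds the input, and applies a random shift that is not an isometry. Inside a tile, it transfers the patching of~\cite{KNW} through a bi-Lipschitz map. Between tiles, horizontal and vertical facets each get their own portals and their own analysis. The dynamic program is taken from~\cite{KNW}. We use none of these components. We do keep two of its insights: a crossing at height $z$ should carry weight $1/z$, and crossings far down in a large cell are so unlikely that they can be patched coarsely.

\subparagraph{Patching upwards.}
In the half-space model, a short piece of the solution with Euclidean length $\ell$ at height $z$ has hyperbolic length about $\ell/z$. Moving a point of this piece by a Euclidean distance $t$ costs at most $t/z$, \emph{provided that the point does not move down}. The two factors $1/z$ match. We therefore link each crossing either to a crossing or to a portal that is at least as high, and the Euclidean accounting goes through at every scale.

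The accounting itself is the sparsity-sensitive patching of~\cite{KNW}. The proximity $\rho$ of a crossing and the charge $\min\{\rho,s^2/(r^2\rho)\}$ in Section~\ref{sec:structure} come from that paper. We give a short version with a full proof. Cells are patched independently, and the patches need not stay inside the cell, so we never have to track the new crossings that a patch creates. Euclidean quadtrees have been used in the half-space model before, for proximity problems~\cite{PV24}.

\subparagraph{The first crossing of a facet.}
This accounting does not pay for the first crossing of a facet. In $\IR^d$ the difficulty is resolved with a spanner~\cite{KNW}, with an auxiliary tour~\cite{MZ}, or at the price of a polylogarithmic factor in the running time, which is the route taken in~\cite{KOSW}. We simply give finer portals to cells that are larger than average. There are few such cells, so the total work stays linear.

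\subparagraph{The dynamic program.}
We use the rank-based approach of Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN}, as do~\cite{BBKK,KNW,KOSW}. As in~\cite{KNW,KOSW}, Steiner points are found by running the Dreyfus--Wagner algorithm on a small banyan, a notion due to Rao and Smith~\cite{RaoS98}. The hyperbolic banyan of~\cite{KOSW} uses triangulations, volume bounds and a Steiner spanner. Ours is a grid in a cone above each terminal.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:quadtree} defines the quadtree and its portals, and Section~\ref{sec:structure} proves the structure theorem. Section~\ref{sec:algorithm} gives the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

The input is a set $P\subset\IH^d$ of $n\ge2$ points, and we may assume $\eps\le1$. Hidden constants depend only on $d$. We write $\|\cdot\|$ for the Euclidean norm, while $\dist$ and $\len$ always denote hyperbolic distance and length.

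\subparagraph{The half-space model.}
A point is written as $p=(x(p),z(p))\in\IR^{d-1}\times\IR_{>0}$, and $z(p)$ is its \emph{height}. The length element is $\|\mathrm{d}p\|/z(p)$, and
\begin{equation}\label{eq:dist}
 2\sinh\frac{\dist(p,q)}{2}=\frac{\|p-q\|}{\sqrt{z(p)z(q)}}.
\end{equation}
Geodesics are vertical segments or circular arcs, and scaling about the origin is an isometry. Hyperbolic balls are convex, and so is the exterior of a Euclidean ball centered on $\{z=0\}$. The nearest-point projection onto a closed convex set does not increase distances. See~\cite{BH} for these facts.

\begin{observation}[Upward moves]\label{obs:up}
If $z(q)\ge z(p)$ and $u=\|p-q\|/z(p)$, then $\dist(p,q)\le\min\{u,2\sqrt u\}$.
\end{observation}
\begin{proof}
Put $y=\dist(p,q)/2$. By~\eqref{eq:dist}, $u/2\ge\sinh y\ge y+y^3/6\ge\max\{y,y^2/2\}$.
\end{proof}

\subparagraph{Solutions.}
A \emph{graph} is a finite multigraph whose vertices are placed in $\IH^d$ and whose edges are geodesic segments. Different vertices may have the same position. A graph is \emph{feasible} if it is connected and, in the case of TSP, all its degrees are even. A \emph{solution} is a feasible graph with a vertex at each point of $P$. A solution yields a tour or Steiner tree that is no longer, in linear time, by shortcutting an Euler tour or taking a spanning tree. Throughout, $\pi$ is a fixed optimal solution, and $\opt=\len(\pi)$.

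\subparagraph{Model of computation and cited tools.}
We use the real RAM with random reals, elementary functions, and the floor and bit operations that are customary for compressed quadtrees; see~\cite{BCHR} for a discussion of this model. In it, the compressed quadtree of $n$ points in a given cube can be built in $O(n\log n)$ time~\cite[Chapter~2]{HP11}. We also use that a minimum Steiner tree for $k$ terminals in a weighted graph on $N$ vertices can be found in $3^kN^{O(1)}$ time~\cite{DW71}.

\section{The Quadtree and Its Portals}\label{sec:quadtree}

\subsection{Shifting of the quadtree}

Scale the input so that its Euclidean $\ell_\infty$-diameter is exactly $1$, and choose $\ba\in[0,1)^d$ uniformly at random. The letter $s$ always ranges over $\{1,\frac12,\frac14,\dots\}$. The \emph{$s$-cubes} are the sets $\ba+s(m+[0,1)^d)$ with $m\in\IZ^d$. They may extend below $\{z=0\}$.

An $s$-cube is a \emph{cell} if $P$ meets at least two of its $s/2$-cubes. Our tree is the usual compressed quadtree. Its root is $\IR^d$, its other inner nodes are the cells, its leaves are the points of $P$, and it is ordered by containment. By the scaling, $P$ meets between $2$ and $2^d$ of the $1$-cubes. So every inner node has between $2$ and $2^d$ children, and there are fewer than $n$ inner nodes. Moreover, each cell contains some but not all of $P$, so $\pi$ meets its boundary.

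Let $X_s$ be the set of points where $\pi$ meets a hyperplane that bounds an $s$-cube. We call these points \emph{crossings}. Almost surely, no such hyperplane contains a vertex of $\pi$ or is tangent to an edge, and no crossing lies on two of them. We assume this from now on, so in particular each $X_s$ is finite. The following lemma is the only place where we use the distribution of $\ba$.

\begin{lemma}[Charging lemma]\label{lem:charge}
For each axis-orthogonal hyperplane $H$ with $\pi\cap H$ finite, each $p\in\pi\cap H$ and each $s$, let $g(p,s)\ge0$. This number may depend on $H$ and on the coordinates of $\ba$ parallel to $H$, but not on the remaining coordinate. If always $\sum_s g(p,s)/s\le\gamma/z(p)$, then
\[
 \Ex\sum_s\sum_{p\in X_s}g(p,s)\le d\gamma\cdot\opt .
\]
\end{lemma}
\begin{proof}
Fix an axis $j$ and all coordinates of $\ba$ except $a_j$. Let $H_\tau$ be the hyperplane on which the $j$th coordinate equals $\tau$. It bounds $s$-cubes exactly when $\tau\in a_j+s\IZ$. Every measurable $\Phi\ge0$ satisfies $\Ex\sum_{\tau\in a_j+s\IZ}\Phi(\tau)=\frac1s\int_\IR\Phi$. So the expected contribution of axis $j$ is
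\[
 \int_\IR\sum_{p\in\pi\cap H_\tau}\sum_s\frac{g(p,s)}{s}\,\mathrm{d}\tau
 \le\gamma\int_\IR\sum_{p\in\pi\cap H_\tau}\frac{\mathrm{d}\tau}{z(p)}
 \le\gamma\int_\pi\frac{|\mathrm{d}p_j|}{z(p)}\le\gamma\cdot\opt. \qedhere
\]
\end{proof}

For example, fix $\beta\in(0,1)$ and let $\theta>0$. The geometric series $\sum_{s>\theta z}(s/z)^\beta/s$ is $O_\beta(\theta^{\beta-1}/z)$, so
\begin{equation}\label{eq:tail}
 \Ex\sum_s\ \sum_{p\in X_s:\ s>\theta z(p)}\Big(\frac{s}{z(p)}\Big)^{\beta}=O_\beta\big(\theta^{\beta-1}\opt\big).
\end{equation}

\subsection{Portal placement}

\subparagraph{The precision of a cell.}
For a cell $C$ of side length $s$ whose top facet is at height $z_{\max}(C)$, let $\sigma_C=s/z_{\max}(C)$. For a small cell this is roughly its hyperbolic diameter. Let $c=2d(d-1)(2^d+1)$ and $\alpha=c/(c+1)$. Define the mean size $\eta$ and the \emph{precision} $\lambda_C$ by
\[
 \eta^\alpha=\frac1n\sum_C\sigma_C^\alpha,\qquad \lambda_C=\big\lceil(\sigma_C/\eta)^{1-\alpha}\big\rceil .
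\]
Here and below, $C$ ranges over the cells.

\begin{lemma}\label{lem:precision}
We have \textup{(i)} $\sum_C\lambda_C^c=O(n)$, \textup{(ii)} $\sum_C\sigma_C/\lambda_C\le n\eta$, and \textup{(iii)} $\Ex\sqrt{n\eta}=O(\sqrt{\opt})$.
\end{lemma}
\begin{proof}
Since $c(1-\alpha)=\alpha$, we have $\lambda_C^c\le2^c(1+(\sigma_C/\eta)^\alpha)$, and these terms sum to at most $2^{c+1}n$. This proves~(i). For~(ii), sum the inequality $\sigma_C/\lambda_C\le\eta^{1-\alpha}\sigma_C^\alpha$.

For~(iii), let $\theta=\opt/n$. The cells with $\sigma_C\le\theta$ contribute at most $n\theta^\alpha$ to $\sum_C\sigma_C^\alpha$. Any other cell, say of side length $s$, has a crossing $p\in X_s$ on its boundary, and $s/z(p)\ge\sigma_C>\theta$. A crossing lies on the boundary of at most two $s$-cubes, so~\eqref{eq:tail} gives
\[
 \Ex[n\eta^\alpha]\le n\theta^\alpha+O(\theta^{\alpha-1}\opt)=O(n\theta^\alpha).
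\]
As $\alpha\ge1/2$, Jensen's inequality yields $\Ex\sqrt\eta=O(\sqrt\theta)$.
\end{proof}

\subparagraph{Portals.}
Let $r\ge2$ be a power of two; we will take $r=\Theta(1/\eps)$. Let $F$ be a facet of a cell $C$ of side length $s$. The \emph{blocks} of $F$ are $F$ itself and the $(d-1)$-dimensional cubes obtained from it by repeated dyadic subdivision. A block is \emph{large} if its side length is at least $s/r$. We divide each large block $Q$ into a grid of equal cubes, whose side length is
\[
 \frac{s^2}{r^2\ell}\quad\text{if $Q\ne F$ has side length $\ell$},\qquad\qquad
 \frac{s}{r^2\lambda_C}\quad\text{if $Q=F$}.
\]
The \emph{portals} of $Q$ are the coordinatewise largest corners of these grid cubes, as far as they have positive height. A \emph{portal set} of $C$ is a non-empty set obtained by picking at most one portal from each large block of each facet of $C$. Let $\cB_C$ be the family of portal sets of $C$.

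\begin{lemma}\label{lem:count}
Each portal set has at most $4d\,r^{d-1}$ points, and $|\cB_C|\le2^{O(r^{d-1})}\lambda_C^{2d(d-1)}$.
\end{lemma}
\begin{proof}
Each of the $2d$ facets has $(r/2^j)^{d-1}$ blocks of side length $2^js/r$, for $0\le j\le\log_2r$. This gives the first claim. Such a block has at most $4^{j(d-1)}$ portals, and so offers at most $2^{1+2j(d-1)}$ options. For the block $F$, both numbers are multiplied by $\lambda_C^{d-1}$. The second claim follows because $\sum_{j}(r/2^j)^{d-1}(1+2j(d-1))=O(r^{d-1})$.
\end{proof}

We extend the notation by setting $\cB_v=\{\emptyset\}$ if $v$ is the root, and $\cB_v=\{\{v\}\}$ if $v\in P$ is a leaf. In both cases we put $\lambda_v=1$.

\section{Structure Theorem}\label{sec:structure}

The dynamic program only needs to know that the parts of a solution are glued together at portals. It does not matter whether a part stays inside its cell.

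\begin{definition}[Portal-respecting solution]\label{def:respect}
A solution $G$ is \emph{portal-respecting} if it has pairwise disjoint vertex sets $B_v\in\cB_v$, one for each node $v$, and is the edge-disjoint union of graphs $G_v$, one for each inner node $v$, with the following property. The graph $G_v$ contains
\[
 U_v=B_v\cup\bigcup_{w\text{ child of }v}B_w,
\]
and all its other vertices are \emph{private}, that is, they belong to no other $G_u$.
\end{definition}

\begin{theorem}[Structure theorem]\label{thm:structure}
There is a portal-respecting solution of length at most $\opt+\Delta$, where the random variable $\Delta\ge0$ satisfies $\Ex\sqrt\Delta=O(\sqrt{\opt/r})$.
\end{theorem}

\begin{proof}
Order the points of $\IH^d$ by decreasing height, breaking ties lexicographically.

\subparagraph{Links.}
Let $p$ be a crossing on a facet $F$ of a cell $C$. Let $Q(p)$ be the largest block of $F$ in which $p$ is the first crossing. We give $p$ one outgoing \emph{link} of $C$, as follows.
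\begin{itemize}
 \item If $Q(p)$ is large, link $p$ to the portal of $Q(p)$ at the largest corner of the grid cube containing $p$.
 \item Otherwise, link $p$ to the first crossing in the block that contains $Q(p)$ and has twice its side length.
\end{itemize}
No link goes down. A link of the second kind leads to an earlier crossing, so following the links from any crossing ends at a portal. Let $B_C$ be the set of portals reached. A block equals $Q(p)$ for at most one $p$, and $\pi$ meets the boundary of $C$, so $B_C\in\cB_C$.

\subparagraph{Patching.}
The \emph{region} of an inner node $v$ is $v$ minus the cells that are its children. Cut the edges of $\pi$ wherever they cross the boundary of a cell. Each resulting piece runs within the region of one node $v$, and we put it into $G_v$. The graph $G_v$ gets its own private copy $p^v$ of each crossing $p$ on the boundary of $v$ or of a child of $v$, and the pieces in $G_v$ use these copies as endpoints. An input point lies in the region of its parent, and its vertex serves as the set $B_w$ of its leaf $w$. The portals in the sets $B_C$ are new vertices.

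We now reconnect the pieces. When an edge of $\pi$ passes through a crossing $p$, it leaves some cells, innermost first, and then enters some cells, outermost first. Each of these steps is between a cell $C$ with $p$ on its boundary and the parent $v$ of $C$. We realize the step by a walk between $p^C$ and $p^v$. This walk follows the links of $C$ from $p^C$ to a portal in $B_C$, using the copies in $G_C$. It then follows the same links backwards to $p^v$, using the copies in $G_v$.

Every edge of $\pi$ has now been replaced by a walk with the same ends, and every new vertex lies on one of these walks. So the union of the walks, taken with multiplicities, is a portal-respecting solution. As long as some copy of a link occurs three or more times, delete two occurrences. This preserves connectivity and the parity of all degrees. Each link has two copies, so the resulting length is at most $\opt+\Delta$, where $\Delta$ is four times the total length of the links of all cells.

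\subparagraph{Patching costs.}
Consider the link of a crossing $p$ on a facet $F$ of a cell $C$ of side length $s$. A pair $(p,s)$ arises in this way from at most two cells. We distinguish three cases, and let $\Delta_i$ be the total length of the links in Case~$i$.

\medskip\noindent\emph{Case 1: $Q(p)\ne F$.}
Let $H$ be the hyperplane containing $F$. The $s'$-cubes, for $s'\in\{1,\frac12,\dots\}$, cut $H$ into nested grids. Define the \emph{proximity} $\rho=\rho(p)$ as the side length of the largest cube of these grids in which $p$ is the first point of $\pi\cap H$. This definition involves neither $s$ nor the coordinate of $\ba$ orthogonal to $H$.

Since $Q(p)\ne F$, the side length of $Q(p)$ is $\rho$. The Euclidean length of the link is at most $2\sqrt d\,\rho$ if $\rho<s/r$, and at most $\sqrt d\,s^2/(r^2\rho)$ if $\rho\ge s/r$. By Observation~\ref{obs:up}, its hyperbolic length is at most $2\sqrt d\,g(p,s)$, where
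\[
 g(p,s)=\frac1{z(p)}\min\Big\{\rho,\frac{s^2}{r^2\rho}\Big\}.
\]
As $s$ and $r\rho$ are powers of two,
\[
 \sum_s\frac{g(p,s)}{s}=\frac1{r\,z(p)}\sum_s\min\Big\{\frac{r\rho}{s},\frac{s}{r\rho}\Big\}\le\frac{3}{r\,z(p)}.
\]
Lemma~\ref{lem:charge} now gives $\Ex\Delta_1=O(\opt/r)$.

\medskip\noindent\emph{Case 2: $Q(p)=F$ and $s>z(p)$.}
The Euclidean length of the link is at most $\sqrt d\,s/r^2$. By the square-root bound in Observation~\ref{obs:up}, its hyperbolic length is $O(\sqrt{s/z(p)}/r)$. So~\eqref{eq:tail} with $\beta=1/2$ and $\theta=1$ gives $\Ex\Delta_2=O(\opt/r)$.

\medskip\noindent\emph{Case 3: $Q(p)=F$ and $s\le z(p)$.}
Here $z_{\max}(C)\le z(p)+s\le2z(p)$. By Observation~\ref{obs:up}, the hyperbolic length of the link is at most
\[
 \frac{\sqrt d\,s}{r^2\lambda_C\,z(p)}\le\frac{2\sqrt d\,\sigma_C}{r^2\lambda_C}.
\]
A facet has only one first crossing, so Lemma~\ref{lem:precision}(ii) gives $\Delta_3=O(n\eta/r^2)$. Hence $\Ex\sqrt{\Delta_3}=O(\sqrt{\opt}/r)$ by Lemma~\ref{lem:precision}(iii).

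\medskip\noindent
Altogether, $\Ex\sqrt\Delta\le2\sqrt{\Ex\Delta_1+\Ex\Delta_2}+2\,\Ex\sqrt{\Delta_3}=O(\sqrt{\opt/r})$.
\end{proof}

\section{Approximation Algorithm and its Time Complexity}\label{sec:algorithm}

We treat both problems with one dynamic program. It uses two subroutines: the first finds Steiner points, and the second keeps the tables small.

\begin{lemma}[Small Steiner trees]\label{lem:steiner}
Given $k\ge2$ points $S$ in $\IH^d$, a Steiner tree of $S$ that is at most $1+O(1/r)$ times longer than optimal can be found in $2^{O(k)}r^{O(1)}$ time.
\end{lemma}
\begin{proof}
Let $D$ be the diameter of $S$; we may assume $D>0$. Let $\delta=D/(kr)$. For $b\in S$ and $(u,t)\in\IR^{d-1}\times\IR$, define
\[
 \psi_b(u,t)=\big(x(b)+e^tz(b)\,u,\ e^tz(b)\big).
\]
Let $N$ be the set of all $\psi_b(u,t)$ with $b\in S$ and $(u,t)\in\delta\IZ^d\cap[-2D,2D]^d$. Then $|N|\le k(4kr+1)^d$.

We claim that every point $q$ of the hyperbolic convex hull $\conv(S)$ is within distance $O(\delta)$ of $N$. The set $\{y:\|y-(x(q),0)\|>z(q)\}$ is convex and misses $q$, so it misses some $b\in S$. Thus $\|x(q)-x(b)\|^2+z(b)^2\le z(q)^2$, which means that $q=\psi_b(u,t)$ with $\|u\|\le1$ and $t\ge0$. Balls are convex, so $\dist(b,q)\le D$. This implies $t=\ln(z(q)/z(b))\le D$, and by~\eqref{eq:dist} also $\|u\|\le\min\{1,2\sinh(D/2)\}\le2D$. Round $t$, and then each coordinate of $u$, towards zero to a multiple of $\delta$. Varying $t$ moves $\psi_b$ at hyperbolic speed $\sqrt{1+\|u\|^2}\le\sqrt2$, and varying $u$ moves it at speed $1$. This proves the claim.

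Take an optimal Steiner tree of $S$. Its length is at least $D$. After projecting its vertices onto $\conv(S)$ and removing Steiner points of degree at most two, it is no longer than before and has fewer than $2k$ edges. Moving its Steiner points to $N$ adds $O(k\delta)=O(D/r)$ to its length. So it suffices to run the Dreyfus--Wagner algorithm on the complete graph on $S\cup N$.
\end{proof}

The next lemma is the reduction step of the rank-based approach~\cite{BCKN}; we include its short proof. Let $U$ be a non-empty vertex set. For graphs $A$ and $K$ containing $U$, let $A\oplus K$ be the graph obtained from disjoint copies of them by gluing along $U$. Call $A$ \emph{defective} if it has a component that misses $U$ or, in the case of TSP, a vertex of odd degree outside $U$. The \emph{signature} of $A$ consists of its length, the partition of $U$ given by its components, the set of odd-degree vertices in $U$, and whether it is defective.

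\begin{lemma}[Representative sets]\label{lem:rank}
Let $\cA$ be a family of graphs containing $U$, given by their signatures. In $|\cA|^22^{O(|U|)}$ time one can select a subfamily $\red_U(\cA)$ of size at most $4^{|U|}$ with the following property. Whenever $A\in\cA$ and $A\oplus K$ is feasible, there is an $A'\in\red_U(\cA)$ such that $\len(A')\le\len(A)$ and $A'\oplus K$ is feasible.
\end{lemma}
\begin{proof}
Fix $u_0\in U$. Give each graph $A$ a vector $\chi_A$ over $\mathbb F_2$, indexed by the sets $W$ with $u_0\in W\subseteq U$. The entry for $W$ is $1$ exactly if no component of $A$ meets both $W$ and $U\setminus W$. If $m$ components of $A\oplus K$ meet $U$, then $\chi_A$ and $\chi_K$ have $2^{m-1}$ common ones. Hence $\langle\chi_A,\chi_K\rangle=1$ if and only if $m=1$.

Discard the defective graphs, and group the others by their odd-degree vertices. Scan each group by increasing length, and keep a graph if its vector is not in the span of the vectors kept before it in the group. At most $2^{|U|}\cdot2^{|U|-1}$ graphs are kept.

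If $A\oplus K$ is feasible, then neither $A$ nor $K$ is defective, and $\langle\chi_A,\chi_K\rangle=1$. The vector $\chi_A$ is a sum of vectors $\chi_{A'}$ of kept graphs from the same group with $\len(A')\le\len(A)$. One of them has $\langle\chi_{A'},\chi_K\rangle=1$, and then $A'\oplus K$ is feasible.
\end{proof}

\subparagraph{Connectors.}
With a vertex set $U$ we associate a list of \emph{connectors}. For TSP, the list has two copies of the edge $uu'$ for each pair of distinct $u,u'\in U$. For Steiner tree, it has the tree of Lemma~\ref{lem:steiner} for each $S\subseteq U$ with $|S|\ge2$, where the Steiner points are new vertices. A portal-respecting solution is \emph{canonical} if each $G_v$ consists of $U_v$ and a sublist of the connectors of $U_v$.

\begin{observation}\label{obs:canonical}
For every portal-respecting solution $G$ there is a canonical one of length at most $(1+O(1/r))\len(G)$.
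\end{observation}
\begin{proof}
For TSP, take an Euler tour of $G$ and skip all private vertices. Each remaining step joins two vertices of the same set $U_v$. Delete loops, and delete parallel edges in pairs until each has multiplicity one or two. For Steiner tree, replace each component of each $G_v$ by the connector of the set $S$ of its vertices in $U_v$, or just by $S$ if $|S|=1$.
\end{proof}

\subparagraph{The algorithm.}
In \emph{Step 1}, we choose $\ba$, build the tree, and compute the precisions $\lambda_C$.

In \emph{Step 2}, we compute bottom-up a family of graphs $\cR(v,B)$ for each non-root node $v$ and each $B\in\cB_v$. Each of these graphs contains $B$ and all leaves in the subtree of $v$. For a leaf $v$, the family consists of the one-vertex graph $v$. For an inner node $v$, the families start out empty. We go through all choices of $B_v\in\cB_v$ and of $B_w\in\cB_w$ for the children $w$. For each choice, we let $U_v$ be the disjoint union of the chosen sets and do the following.
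\begin{enumerate}
 \item[(a)] Let $\cA$ consist of all disjoint unions of the vertex set $B_v$ with one graph from $\cR(w,B_w)$ for each child~$w$.
 \item[(b)] For each connector $T$ of $U_v$ in turn, replace $\cA$ by $\red_{U_v}\big(\cA\cup\{A\cup T:A\in\cA\}\big)$.
 \item[(c)] If $v$ is a cell, replace $\cR(v,B_v)$ by $\red_{B_v}\big(\cR(v,B_v)\cup\cA\big)$. If $v$ is the root, record the feasible graphs in~$\cA$.
\end{enumerate}

In \emph{Step 3}, we return the shortest recorded graph.

\subparagraph{Correctness.}
Every recorded graph is feasible and contains $P$, so it is a solution. We claim that the output is no longer than any canonical solution $G$. To see this, fix the sets $B_v$ of $G$. We modify $G$ bottom-up, keeping it feasible and never making it longer, so that after a node $v$ is handled, the part of $G$ in the subtree of $v$ is a member of $\cR(v,B_v)$.

Suppose that this holds for the children of $v$, and consider the iteration for our sets. Let $A$ be the union of $B_v$ and the parts below the children. It belongs to the family in~(a). In each round of~(b), add the connector $T$ to $A$ if $G_v$ uses it. The rest of $G$ meets $A$ only in $U_v$, so by Lemma~\ref{lem:rank} we can exchange $A$ for a graph that survives the reduction. After the last round, $A$ is the whole part of $G$ in the subtree of $v$, and the rest of $G$ is attached to it only at $B_v$. So we can also exchange $A$ in each later reduction of $\cR(v,B_v)$. At the root, $A$ is the entire modified graph, and it is recorded. This proves the claim.

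By Theorem~\ref{thm:structure} and Observation~\ref{obs:canonical}, the output has length at most $(1+O(1/r))(\opt+\Delta)$. We run the algorithm twice with independent shifts and keep the shorter output. If $\Delta$ and $\Delta'$ belong to the two runs, then
\[
 \Ex\min\{\Delta,\Delta'\}\le\Ex\sqrt{\Delta\Delta'}=\big(\Ex\sqrt\Delta\big)^2=O(\opt/r).
\]
The expected length is therefore $(1+O(1/r))\,\opt$, which is at most $(1+\eps)\,\opt$ for a suitable $r=\Theta(1/\eps)$.

\subparagraph{Time complexity.}
Step~1 takes $O(n\log n)$ time. In Step~2, we store a graph as its signature together with pointers to the graphs it was formed from, and we expand only the output. By Lemma~\ref{lem:count}, $|U_v|=O(r^{d-1})$. So in one iteration all families and the list of connectors have size $2^{O(r^{d-1})}$. By Lemmas~\ref{lem:steiner} and~\ref{lem:rank}, the iteration takes $2^{O(r^{d-1})}$ time.

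The choices at $v$ involve at most $2^d+1$ nodes. By Lemma~\ref{lem:count} and the definition of $c$, their number is at most
\[
 2^{O(r^{d-1})}\Big(\lambda_v\prod_{w\text{ child of }v}\lambda_w\Big)^{2d(d-1)}
 \le2^{O(r^{d-1})}\Big(\lambda_v^c+\sum_{w\text{ child of }v}\lambda_w^c\Big).
\]
Each node appears in at most two of these bounds, so by Lemma~\ref{lem:precision}(i) they sum to $2^{O(r^{d-1})}n$. The total running time is $2^{O(1/\eps^{d-1})}n+O(n\log n)$, and Theorem~\ref{thm:main} follows. \qed

\section{Conclusion}\label{sec:conclusion}

We have shown that a Euclidean quadtree with upward patching gives Gap-ETH-tight running times in $\IH^d$. Some questions remain.
\begin{itemize}
 \item Can the algorithm be derandomized in $2^{O(1/\eps^{d-1})}\poly(n)$ time, regardless of the diameter of the input? This question of~\cite{KOSW} is not addressed by our proof.
 \item Can the term $O(n\log n)$ be removed, as it was for Euclidean TSP in~\cite{MZ}?
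 \item The structure theorem uses little more than the fact that the metric is conformal to the Euclidean one, with a factor that is monotone in one coordinate. How far can this condition be relaxed?
\end{itemize}

\end{document}
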